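\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\IPM{\textsc{Integer Plane Multiflow}}
\def\Flat{\textsc{Flatten}}
\def\NP{\mathsf{NP}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\title{Integer Plane Multiflows with Terminals on Few Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \IPM{} problem: a supply graph~$G$ and a demand graph~$H$ are drawn together in the plane without crossings, capacities and demands are integers written in binary, and all demands must be routed integrally.
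The problem is $\NP$-hard (Middendorf and Pfeiffer, 1993), but polynomial for a fixed number of demand edges (Seb\H{o}, 1993).
Schrijver (2003) asked whether it suffices that the demand edges be spanned by a fixed number of faces of~$G$.
We answer this in a general form: the problem is solvable in polynomial time whenever a constant number of faces of~$G$ cover the terminals, no matter how many faces contain demand edges.
We also solve it in polynomial time when $G$ has bounded treewidth.
Both algorithms work in the planar dual, where the demand edges form an unbounded number of negative trees.
\end{abstract}

\section{Introduction}

In the integer multiflow problem we are given an undirected \emph{supply graph}~$G$ with capacities and a \emph{demand graph}~$H$ with demands on the same vertex set, and we wish to route the demands along paths of~$G$ in integer amounts.
The ends of the demand edges are the \emph{terminals}.
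The problem is $\NP$-hard even if $G$ is series-parallel~\cite{NVZ}, and even if $G$ is planar and all terminals lie on one face~\cite{Schw,Naves}.
More can be done when the union $G+H$ is planar.
Seymour~\cite{Sey} proved that the cut condition then guarantees a solution, provided that the capacities and demands at each vertex have an even sum.
Without this parity assumption the problem is again $\NP$-hard, as shown by Middendorf and Pfeiffer~\cite{MP}; its maximization version has constant-factor approximations~\cite{GKS,HMMSV}.

Several cases with $G+H$ planar have been solved exactly.
Seymour~\cite{Sey} and Lomonosov~\cite{Lom} treated two demand edges, and Seb\H{o}~\cite{Sebo93} gave a polynomial-time algorithm for any fixed number of them.
The cut condition suffices if all demand edges are drawn in one face of~$G$~\cite{KP}, and Frank~\cite{Frank} characterized solvability when they are drawn in two faces; see~\cite{FS} for a sufficient condition with more faces.
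For edge-disjoint paths, where all demands are~$1$, a bounded number of faces can be handled in polynomial time~\cite{Sch90,MP}.
Schrijver~\cite[Section~74.2]{Sch03} asked whether the problem with arbitrary demands is polynomial when the demand edges are spanned by a fixed number of faces of~$G$. See~\cite{NS} for a survey of the area.

\medskip
\noindent{\bf Our contribution.}
Our subject is the following problem, in which all numbers are written in binary.
\begin{center}
\fbox{\parbox{13.6cm}{
\IPM{}:\\[2pt]
\begin{tabular}{p{1cm}p{11.5cm}}
Input: & Graphs $G$ and $H$ with a plane embedding of $G+H$, capacities $E(G)\to\mathbb{Z}_{\ge0}$, and demands $E(H)\to\mathbb{Z}_{\ge0}$.\\
Task: & Find paths in $G$ with integer multiplicities that respect the capacities and join the ends of each demand edge as many times as its demand, or report that there are none.
\end{tabular}}}
\end{center}

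The restriction to $k$ faces can be understood in two ways.
In the narrow sense, the demand edges are drawn inside $k$ faces of~$G$.
In the wide sense, which is common in planar routing~\cite{Sch90,CSW,KLR}, each terminal lies on the boundary of one of $k$ faces.
The wide condition is much weaker.
For example, take the prism $C_m\times K_2$ and draw a diagonal demand edge in each of its $m$ quadrilaterals.
Two faces cover the terminals, yet $m$ faces contain demand edges in every embedding.
We answer Schrijver's question in the wide sense. Throughout, $N$ is the length of the input.

\begin{theorem}\label{thm:faces}
If all terminals lie on the boundaries of $k$ faces of~$G$, then \IPM{} can be solved in time $N^{2^{O(k)}}$, which is polynomial for each constant~$k$.
\end{theorem}

On the way we obtain a result that places no restriction on the terminals.

\begin{theorem}\label{thm:tw}
If $G$ has treewidth~$t$, then \IPM{} can be solved in time $N^{2^{O(t)}}$.
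\end{theorem}

A minor-closed class that excludes a planar graph has bounded treewidth~\cite{RS}.
Hence the problem is polynomial when $G$ is taken from any proper minor-closed subclass of the planar graphs, while it is $\NP$-hard for the whole class.
By the hardness results quoted above, neither theorem holds if only $G$ is required to be planar, unless $\mathsf{P}=\NP$.

In the planar dual, the cut condition says that a certain weight function is conservative, and the demand edges inside each face of~$G$ form a tree of negative edges.
We take our approach to such trees from Schlotter's algorithm for shortest two disjoint paths in conservative graphs~\cite{Schlotter}.
Its key idea is that paths inside a negative tree act as shortcuts.
This restricts how an extremal object can meet the tree, so that a dynamic program can exchange partial solutions while remembering only a few tree vertices.
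Shortcuts also appear in~\cite{SS}.
We apply the idea to the cycles that obstruct a choice of parities; fixing parities in order to reach Seymour's theorem is in the spirit of~\cite{Sey,Sebo93}.

In both of our theorems the number of negative trees is unbounded, and this calls for two further ingredients.
The first is a rank argument showing that partial solutions have only polynomially many different behaviours.
The second is a reduction that removes all demand edges attached to a single one of the $k$ faces, apart from $O(k)$ exceptions that we guess.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and passes to the dual.
Section~\ref{sec:struct} collects structural observations.
Section~\ref{sec:dp} contains the dynamic program and proves Theorem~\ref{thm:tw}.
Section~\ref{sec:faces} proves Theorem~\ref{thm:faces}, and Section~\ref{sec:concl} lists some open questions.

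\section{Notation}\label{sec:prelim}

Graphs may have parallel edges.
For a vertex set~$X$, the cut $\delta(X)$ consists of the edges with exactly one end in~$X$.

An \emph{instance} is a triple $(D,F,\ell)$, where $D$ is a graph, $F\subseteq E(D)$ is acyclic, and $\ell\colon E(D)\to\mathbb{Z}_{\ge0}$ gives the \emph{lengths} of the edges.
The edges of $F$ are \emph{negative} and have weight $-\ell(e)$.
All other edges are \emph{positive}, even if their length is~$0$, and have weight $\ell(e)$.
The instance is \emph{conservative} if no cycle has negative weight.
The components of $(V(D),F)$, single vertices included, are the \emph{negative trees}, or just \emph{trees}.
We write $d_T(u,v)$ for the length of the path between $u$ and $v$ in a tree~$T$, and $D/F$ for the graph obtained by contracting every tree.
A vertex is \emph{free} if no negative edge is incident to it.

\begin{definition}[\bf Packing]
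A \emph{packing} is a multiset of subsets of $V(D)$ with the following properties.
For each member~$X$, the cut $\delta(X)$ contains exactly one negative edge, and we say that $X$ \emph{belongs to} this edge.
The \emph{load} of an edge~$e$, that is, the number of members $X$ with $e\in\delta(X)$, equals $\ell(e)$ if $e$ is negative and is at most $\ell(e)$ if $e$ is positive.
An instance is \emph{feasible} if it has a packing.
\end{definition}

Two instances are \emph{equivalent} if both or neither of them are feasible.
A member of a packing may always be replaced by its complement.
We discard positive loops and keep only a shortest one among parallel positive edges.
A negative edge of length~$0$ may be declared positive.
We use the following theorem, whose weighted form follows from the unweighted one by contracting edges of length~$0$ and subdividing the others.

\begin{theorem}[Seymour~\cite{Sey}]\label{thm:seymour}
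An instance in which every cycle has even length is feasible if and only if it is conservative.
\end{theorem}

Consider an input of \IPM{}.
We may assume that all demands are positive and that $H$ has no loops.
If a demand edge joins two components of~$G$, there is no solution.
Otherwise the components can be treated separately, so we assume that $G$ is connected.
The \emph{dual instance} consists of the planar dual $D$ of $G+H$, the set $F$ of the duals of the demand edges, and the lengths given by the capacities and demands.
Since $G$ is connected, $F$ is acyclic.
The trees correspond to the faces of~$G$, and $D/F$ is the dual of~$G$.
The cuts of~$D$ correspond to the edge sets of $G+H$ with all degrees even, and such a set with exactly one demand edge contains a cycle through that edge.
Thus an integer multiflow exists if and only if the dual instance is feasible.

It suffices to decide feasibility.
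Indeed, given such a test, we can lower the capacities one after another by binary search, each as far as feasibility permits.
Afterwards every solution saturates every edge, so the capacities and demands at each vertex have an even sum.
For plane inputs with this property, an integer multiflow can be computed in polynomial time whenever one exists; see~\cite{Sebo97} and \cite[Section~74.2]{Sch03}.

\section{Structural Observations}\label{sec:struct}

This section does not use planarity.
In Section~\ref{sec:parity} we express feasibility through parities.
In Section~\ref{sec:layout} we obtain operations that preserve feasibility, and in Section~\ref{sec:rep} we prove a lemma on distances in trees.

\subsection{Parities and Shortcuts}\label{sec:parity}

\begin{definition}[\bf Labelling]
A \emph{labelling} is a map $p\colon V(D)\to\{0,1\}$ such that $p(u)+p(v)\equiv\ell(uv)\pmod 2$ whenever $uv$ is negative or has length~$0$.
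For each edge $uv$, let $\ell_p(uv)$ be the one of $\ell(uv)$ and $\ell(uv)-1$ that is congruent to $p(u)+p(v)$.
The labelling is \emph{good} if $(D,F,\ell_p)$ is conservative.
\end{definition}

Note that $\ell_p\ge0$, that $\ell_p=\ell$ on~$F$, and that every cycle has even $\ell_p$-length.

\begin{lemma}\label{lem:label}
An instance is feasible if and only if it has a good labelling.
\end{lemma}

\begin{proof}
If $p$ is good, then $(D,F,\ell_p)$ has a packing by Theorem~\ref{thm:seymour}, and this is also a packing for~$\ell$.
Conversely, take a packing and let $p(v)$ be the parity of the number of members containing~$v$.
The load of each edge $uv$ is congruent to $p(u)+p(v)$.
Hence $p$ is a labelling and the packing respects~$\ell_p$, so $p$ is good by Theorem~\ref{thm:seymour}.
\end{proof}

Let $J$ be a set of positive edges, and count the ends of its edges with multiplicity.
We call $J$ \emph{closed} if every tree contains either zero or two of these ends.
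If every tree contains at most two ends, we define
\[
c_p(J)=\sum_{e\in J}\ell_p(e)-\sum_T d_T(u,u'),
\]
where the second sum runs over the trees $T$ that contain two ends $u$ and $u'$.
The shortcut argument of~\cite{Schlotter,SS} shows that only closed sets need to be checked.

\begin{lemma}\label{lem:shortcut}
A labelling $p$ is good if and only if $c_p(J)\ge0$ for every closed set~$J$.
\end{lemma}

\begin{proof}
Weights in this proof refer to~$\ell_p$.
A closed set $J$, together with the tree paths between its ends, is an edge-disjoint union of cycles of total weight $c_p(J)$.
This proves necessity.

Suppose that $p$ is not good, and let $Z$ be a cycle of negative weight with the fewest positive edges.
Assume that $Z\cap T$ is disconnected for some tree~$T$.
Let $Q$ be a path in $T$ with the fewest edges that joins two components of $Z\cap T$.
Then $Q$ meets $Z$ only in its ends.
These ends split $Z$ into two arcs $Z_1$ and $Z_2$, and each arc contains a positive edge.
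The cycles $Z_1\cup Q$ and $Z_2\cup Q$ therefore have fewer positive edges than~$Z$.
Their weights add up to at most the weight of~$Z$, since $Q$ has non-positive weight.
One of them contradicts the choice of~$Z$.

So $Z$ meets each tree in a path or not at all.
Its positive edges form a closed set $J$, and $c_p(J)$ is the weight of~$Z$, which is negative.
\end{proof}

\subsection{Layouts and Local Operations}\label{sec:layout}

\begin{definition}[\bf Layout]
A \emph{layout} is a tree $L$ with edges of unit length, together with a map $\varphi\colon V(D)\to V(L)$, such that
\begin{description}
\item[(i)] for each negative edge $uv$, the path of $L$ between $\varphi(u)$ and $\varphi(v)$ has $\ell(uv)$ edges, and these paths partition $E(L)$;
\item[(ii)] $\dist_L(\varphi(u),\varphi(v))\le\ell(uv)$ for each positive edge $uv$.
\end{description}
\end{definition}

For a negative tree $T$, let $\varphi(T)$ be the subtree of $L$ formed by the images of its vertices and the paths of its edges.
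These paths are edge-disjoint, so $\dist_L(\varphi(u),\varphi(v))=d_T(u,v)$ for $u,v\in V(T)$.
The next lemma is the standard uncrossing of cuts.

\begin{lemma}\label{lem:layout}
An instance is feasible if and only if it has a layout.
\end{lemma}

\begin{proof}
Given a layout, take for each edge of $L$ the preimage of one of its two sides. These sets form a packing.

Conversely, choose a packing that minimizes $\sum_X|X|\cdot|V(D)\setminus X|$.
Suppose that two members $X$ and $Y$, belonging to $f$ and $f'$, cross.
If $f=f'$, complement them so that one end of $f$ is in $X\cap Y$ and the other is outside $X\cup Y$.
If $f\neq f'$, complement them so that both ends of $f$ are in~$Y$ and both ends of $f'$ are outside~$X$.
In either case $X\cap Y$ and $X\cup Y$ belong to $f$ and $f'$.
Using them instead of $X$ and $Y$ increases no load and decreases the sum, a contradiction.
So the packing is cross-free, and its tree representation is a layout.
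\end{proof}

We use the Helly property of subtrees in the following form.
Balls in $L$, centred at nodes and with non-negative integer radii, have a common node if the distance between any two centres is at most the sum of the two radii.

To \emph{eliminate} a free vertex $z$, we add a positive edge $uv$ of length $\ell(zu)+\ell(zv)$ for any two of its neighbours $u$ and $v$, and then delete~$z$.

\begin{lemma}\label{lem:elim}
Eliminating a free vertex $z$ yields an equivalent instance. Moreover, deleting $z$ from the members of a packing yields a packing of the new instance.
\end{lemma}

\begin{proof}
A set that separates $u$ from $v$ separates $z$ from one of them, which proves the second statement.
Conversely, take a layout of the new instance.
By the Helly property, the balls of radius $\ell(zu)$ around the nodes $\varphi(u)$ have a common node, and we map $z$ to it.
\end{proof}

To \emph{shrink} at a vertex means to decrease the length of every edge at that vertex by~$1$.

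\begin{lemma}\label{lem:shrink}
Let $e=ab$ be the only negative edge at~$a$, and let $\ell(e)\ge1$.
Suppose that all positive edges at $a$ end in one tree $T$ not containing~$a$, and that any two of them, possibly equal, satisfy
\[
\ell(au)+\ell(au')\ge d_T(u,u')+2 .
\]
Then shrinking at $a$ yields an equivalent instance.
\end{lemma}

\begin{proof}
Adding $\{a\}$ to a packing of the new instance gives a packing of the old one.

For the converse, take a layout of the old instance.
Consider the ball of radius $1$ around $\varphi(a)$ and, for each positive edge $au$, the ball of radius $\ell(au)-1\ge0$ around $\varphi(u)$.
By the Helly property they have a common node~$o$.
Let $\varphi(a)y$ be the first edge on the path of~$e$.
If $o=y$, contract this edge.
Otherwise $o$ is on the same side of the edge as $\varphi(a)$; delete the edge and identify $y$ with~$o$.
In both cases we obtain a tree in which no distance has increased, and we map $a$ to the merged node.
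The path of $e$ has lost one edge, and the paths of the other negative edges are intact.
The new image of $a$ is within distance $\ell(au)-1$ of the image of each~$u$.
So we have a layout of the new instance.
\end{proof}

Let $f=rr'$ be the only negative edge at~$r$, and let $M\ge0$ be an integer.
To \emph{extend $f$ at $r$ by $M$}, we replace $f$ with a path $r,f^+,r'$, where $f^+$ is a new vertex, $rf^+$ is positive of length~$M$, and $f^+r'$ is negative of length $\ell(f)+M$.
The new negative edge inherits the name~$f$.

\begin{corollary}\label{cor:extend}
Extending a negative edge yields an equivalent instance.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:shrink} $M$ times at $f^+$, with $T$ being the single vertex~$r$.
Then $rf^+$ has length~$0$ and can be contracted.
\end{proof}

\subsection{Representing Distances in Trees}\label{sec:rep}

The following lemma will bound the size of our tables.
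It is a valuated analogue of the rank bound for representative sets (cf.~\cite{FLPS,DW}), and it uses the known fact that tree distances are valuations of $2\times2$ determinants (cf.~\cite{SpSt}).

\begin{lemma}\label{lem:rep}
Let $T_1,\dots,T_a$ be trees with non-negative integer lengths, and let $W=V(T_1)\times\dots\times V(T_a)$.
Let $\emptyset\ne Y\subseteq W$ and $\gamma\colon Y\to\mathbb{Z}$.
Then there is a set $Y'\subseteq Y$ of size at most $2^a$ such that, for every $v\in W$, the minimum over $u\in Y$ of
\[
\gamma(u)-\sum_{i=1}^a d_{T_i}(u_i,v_i)
\]
is attained in~$Y'$.
\end{lemma}

\begin{proof}
We work with rational functions in a variable~$z$ whose coefficients involve further independent indeterminates. Let $\ord$ denote the order of vanishing at $z=0$.

Consider one tree $T$ and root it.
Let $h(u)$ be the distance of a vertex $u$ from the root, and let $h(f)$ be the value of $h$ at the upper end of an edge~$f$.
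With distinct indeterminates $\alpha_f$, $\alpha_u$ and $\alpha'_u$, put
\[
s_u=\sum_{f\text{ on the path from the root to }u}\alpha_f z^{2h(f)},\qquad
x_u=s_u+\alpha_u z^{2h(u)},\qquad
y_u=s_u+\alpha'_u z^{2h(u)}.
\]
If $m$ is the lowest common ancestor of $u$ and $v$, then $\ord(x_u-y_v)=2h(m)$.
Hence the matrix $A_T$ with entries $z^{-h(u)-h(v)}(x_u-y_v)$ satisfies $\ord A_T(u,v)=-d_T(u,v)$, and it has rank at most~$2$.

It follows that the $Y\times W$ matrix $A(u,v)=z^{\gamma(u)}\prod_i A_{T_i}(u_i,v_i)$ has rank $\rho\le2^a$, and that $\ord A(u,v)$ is the quantity in the lemma.
Fix $\rho$ columns that span the column space.
Choose a set $Y'$ of $\rho$ rows whose minor in these columns is non-zero and has the least possible order.
By Cramer's rule, every row of $A$ is a linear combination of the rows in $Y'$ with coefficients of non-negative order.
Thus $\ord A(u,v)\ge\min_{u'\in Y'}\ord A(u',v)$ for all $u$ and~$v$.
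\end{proof}

\section{Polynomial-Time Algorithm for Constant Treewidth}\label{sec:dp}

This section proves the following result, in which $D$ need not be planar.

\begin{theorem}\label{thm:dp}
The feasibility of an instance $(D,F,\ell)$ can be decided in time $N^{2^{O(t)}}$, where $t$ is the treewidth of $D/F$.
\end{theorem}

Theorem~\ref{thm:tw} follows, because for a dual instance $D/F$ is the dual of~$G$, and the treewidth of a plane graph and of its dual differ by at most one~\cite{BMT}.

\subsection{Partial Solutions}

We may assume that there is a positive edge, as otherwise every labelling is good.
Compute a tree decomposition of $D/F$ of width~$t$~\cite{Bod}, attach each positive edge to a bag containing the trees of its ends, and make the result binary.
We obtain a rooted binary tree whose leaves are the positive edges.
For a node $x$ of it, let $E_x$ be the set of leaves below~$x$, and let $\partial x$ be the set of trees incident both to $E_x$ and to a positive edge outside~$E_x$.
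Then $|\partial x|\le t+1$.

A \emph{partial solution} at $x$ is a labelling of the subgraph formed by $E_x$ and the trees incident to it.
Each tree can be labelled in exactly two ways.

A \emph{pattern} is a map $\pi\colon\partial x\to\{0,1,2\}$.
A set $J\subseteq E_x$ \emph{has pattern $\pi$} if it has $\pi(T)$ ends in each $T\in\partial x$, and zero or two ends in every other tree.
Let $W_\pi$ be the product of the vertex sets of the trees $T$ with $\pi(T)=1$.
The ends of $J$ in these trees form a tuple $u(J)\in W_\pi$.
For a partial solution $q$ and $u,v\in W_\pi$, define
\begin{align*}
\gamma_q(\pi,u)&=\min\{c_q(J): J\subseteq E_x\text{ has pattern }\pi\text{ and }u(J)=u\},\\
\beta_q(\pi,v)&=\min_{u\in W_\pi}\Big(\gamma_q(\pi,u)-\sum_{T:\,\pi(T)=1}d_T(u_T,v_T)\Big),
\end{align*}
where the minimum of the empty set is~$\infty$.

\begin{definition}[\bf Fingerprint]
The \emph{fingerprint} of a partial solution $q$ at $x$ consists of the function $\beta_q$ and the restriction of $q$ to the trees in~$\partial x$.
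\end{definition}

If a labelling $p$ agrees with $q$ on the trees in $\partial x$, let $p[q]$ be the labelling obtained by overwriting $p$ with~$q$.
Partial solutions with equal fingerprints can be exchanged.

\begin{lemma}\label{lem:exchange}
Let $p$ be a good labelling, and let $q$ be a partial solution at $x$ with the same fingerprint as the restriction of~$p$. Then $p[q]$ is good.
\end{lemma}

\begin{proof}
Let $J$ be closed, and put $J_1=J\cap E_x$ and $J_2=J\setminus E_x$.
The set $J_1$ has some pattern~$\pi$.
The trees with $\pi(T)=1$ are exactly those containing one end of $J_1$ and one end of~$J_2$; let $v\in W_\pi$ list these ends of~$J_2$.
Since $p[q]$ and $p$ agree on all trees incident to~$J_2$, we have
\[
c_{p[q]}(J)\ge\beta_q(\pi,v)+c_p(J_2)=\beta_p(\pi,v)+c_p(J_2).
\]
Let $J_1'\subseteq E_x$ be a set with pattern $\pi$ that attains $\beta_p(\pi,v)$.
Then $J_1'\cup J_2$ is closed, and the right-hand side equals $c_p(J_1'\cup J_2)\ge0$.
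By Lemma~\ref{lem:shortcut}, $p[q]$ is good.
\end{proof}

\begin{lemma}\label{lem:count}
The partial solutions at a node have at most $N^{2^{O(t)}}$ different fingerprints.
\end{lemma}

\begin{proof}
Fix one of the at most $3^{t+1}$ patterns~$\pi$.
By Lemma~\ref{lem:rep}, the function $\beta_q(\pi,\cdot)$ is determined by at most $2^{t+1}$ pairs $(u,\gamma_q(\pi,u))$ with finite values.
There are at most $N^{t+1}$ choices for~$u$.
As $\ell-1\le\ell_q\le\ell$, a finite value $\gamma_q(\pi,u)$ lies in an interval of $N+1$ integers that does not depend on~$q$.
Finally, the trees in $\partial x$ can be labelled in at most $2^{t+1}$ ways.
\end{proof}

\subsection{Computing Partial Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
We compute a list $\Lambda_x$ of partial solutions for each node~$x$, from the leaves upwards, and we store the table $\gamma_q$ with each~$q$.
At a leaf we list all partial solutions.
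At a node $x$ with children $y$ and $y'$, we form the union of each pair in $\Lambda_y\times\Lambda_{y'}$ that agrees on the common trees, and keep one union for each fingerprint that occurs.

The table of a union is found by trying all pairs of entries from the two smaller tables.
Indeed, a set $J\subseteq E_x$ with a pattern splits into two sets with patterns at $y$ and $y'$.
Its value $c_q(J)$ is the sum of their values, minus the distance between the two ends in each tree that receives one end from each set.
This takes $N^{O(t)}$ time for each union, as does computing $\beta_q$ from~$\gamma_q$.
Lemma~\ref{lem:count} now gives the running time.

We claim that for every good labelling $p$ and every node~$x$, some $q\in\Lambda_x$ agrees with $p$ on $\partial x$ and makes $p[q]$ good.
This is clear at a leaf.
At an inner node, apply the claim first to $y$ and then, with the new labelling, to~$y'$.
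The second step changes no tree incident to~$E_y$, and neither step changes a tree incident to a positive edge outside~$E_x$.
The resulting good labelling restricts to one of the unions formed at~$x$.
By Lemma~\ref{lem:exchange}, we may replace this union by the stored one with the same fingerprint, and the claim follows.

At the root, $\partial x$ is empty and $\beta_q$ is a single number, the minimum of $c_q$ over all closed sets.
By the claim and Lemmas~\ref{lem:label} and~\ref{lem:shortcut}, the instance is feasible if and only if this number is non-negative for some stored~$q$.
\end{proof}

\section{Polynomial-Time Algorithm for a Constant Number of Faces}\label{sec:faces}

Suppose that $k\ge1$ faces of $G$ cover the terminals. We can find such faces by trying all possibilities.
The treewidth of $D/F$ may be large, and it may remain large after eliminating all free vertices, since one part of the graph can connect many trees to each other.
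We reduce the dual instance to $N^{O(k)}$ instances of treewidth $O(k)$.
Planarity is used only in Section~\ref{sec:regions}.

\subsection{Special Trees and Regions}\label{sec:regions}

Put $K=2k-1$.

\begin{lemma}\label{lem:regions}
In polynomial time we can compute an instance equivalent to the dual instance, designate at most $K$ of its trees as \emph{special}, and partition the remaining vertices into \emph{regions}, so that the negative edges outside the special trees, called \emph{ordinary}, have the following properties.
\begin{description}
\item[(R1)] The ordinary edges are pairwise vertex-disjoint, they are exactly the edges between different regions, and they form a rooted forest on the set of regions.
\item[(R2)] Each ordinary edge is either \emph{light} or \emph{heavy}. Every edge below a light edge is light, and the regions below a light edge together have neighbours in at most one special tree.
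\item[(R3)] Each region has at most $2K$ heavy child edges.
\end{description}
\end{lemma}

\begin{proof}
Let the trees $T_1,\dots,T_k$ that correspond to the $k$ faces be special.
Subdivide each other negative edge into three edges: a negative middle edge of the original length, and two positive edges of length~$0$.
This gives an equivalent plane instance in which each ordinary edge is a tree by itself.

The two faces of $D$ on the sides of an ordinary edge correspond to terminals.
Hence each of them has a vertex of some $T_i$ on its boundary.
Let $S$ be the set of vertices of special trees.
Each $T_i$ lies inside one face of the plane graph $D-S$, and each face of $D-S$ on a side of an ordinary edge contains some~$T_i$.

If an ordinary edge lies on a cycle of $D-S$, then its two sides are in different faces.
Declare this edge to be a special tree and add its ends to~$S$.
The two faces merge, so the number of faces containing some $T_i$ decreases.
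After at most $k-1$ such steps, every ordinary edge is a bridge of $D-S$.
Let the regions be the components that remain when the ordinary edges are deleted from $D-S$, and root the resulting forest arbitrarily.
This gives~(R1).

For an ordinary edge $e$, let $C_e$ be the union of the regions below it.
Call $e$ light if $C_e$ has neighbours in at most one special tree, and heavy otherwise.
This gives~(R2).

Suppose that a region $R$ has $s\ge1$ heavy child edges.
Contract $R$, each special tree, and the set $C_e$ for each of these $s$ edges.
We obtain as a minor a simple bipartite planar graph with $s$ vertices of degree at least~$3$ in one class and at most $K+1$ vertices in the other.
Thus $3s\le2(s+K+1)-4$, which gives~(R3).
\end{proof}

We write an ordinary edge as $e=a_eb_e$, with $a_e$ in the child region and $b_e$ in the parent region.
Our later operations preserve (R1)--(R3), and they never change a light edge into a heavy one or conversely.
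Regions may become disconnected or empty.

\subsection{Removing Light Edges}

We first bring each light edge into the following form.

\begin{definition}[\bf Pinned edge]
A light edge $e$ with $\ell(e)\ge1$ is \emph{pinned to} a special tree $T$ if its child region is $\{a_e\}$, this region has no child edges, all positive edges at $a_e$ end in~$T$, and two of them, possibly equal, satisfy
$\ell(a_eu)+\ell(a_eu')\le d_T(u,u')+1$.
\end{definition}

If $\varphi(a_e)$ is not on the path between $\varphi(u)$ and $\varphi(u')$, then its distances from these two nodes add up to at least $d_T(u,u')+2$. This proves the following.

\begin{observation}\label{obs:pinned}
If $e$ is pinned to~$T$, then $\varphi(a_e)\in\varphi(T)$ in every layout.
\end{observation}

Let $R$ be a region all of whose light child edges are pinned.
Let $P$ be the set of these edges, and let $O$ be the set of the other ordinary edges incident to~$R$.
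The procedure $\Flat(R)$ tries to serve each $e\in P$ by cuts close to~$b_e$.
\begin{description}
\item[(F1)] Put $M=\sum_{e\in P}\ell(e)$. Extend each $f\in O$ by $M$ at its end in~$R$, and add $f^+$ to~$R$.
\item[(F2)] Eliminate all free vertices of~$R$.
\item[(F3)] For each $e\in P$, subtract $\ell(e)$ from the length of every edge at~$b_e$. If a length becomes negative, \emph{fail}.
\item[(F4)] Each $e\in P$ now has length~$0$. Declare it positive, move $a_e$ into~$R$, and eliminate $a_e$ and~$b_e$.
\end{description}
Afterwards $R$ consists of the vertices $f^+$ with $f\in O$.

\begin{definition}[\bf Tame packing]
A packing is \emph{tame} if the following holds for every light edge~$e$.
Each member that belongs to~$e$, complemented if necessary so as to contain~$b_e$, contains no vertex of a special tree and no vertex $a_{e'}$ with $e'$ light.
\end{definition}

\begin{lemma}\label{lem:flatten}
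Apply $\Flat(R)$ to an instance~$I$.
\begin{description}
\item[(1)] If it returns a feasible instance, then $I$ is feasible.
\item[(2)] If $R$ is the child region of a light edge and $I$ is feasible, then it returns a feasible instance.
\item[(3)] If $R$ is not the child region of a light edge and $I$ has a tame packing, then it returns an instance with a tame packing.
\end{description}
\end{lemma}

\begin{proof}
Steps (F1), (F2) and (F4) yield equivalent instances by Corollary~\ref{cor:extend} and Lemma~\ref{lem:elim}.
Step (F3) is undone by adding $\ell(e)$ copies of $\{b_e\}$ to a packing for each $e\in P$.
This proves~(1).

We prove (2) and (3) together.
In case~(2) take a packing that comes from a layout, and in case~(3) take a tame packing.
Let $X$ be a member that belongs to some $e\in P$, with $b_e\in X$. We claim that
\begin{equation}\label{eq:star}
X\text{ contains no }a_{e'}\text{ with }e'\in P\text{, and no special vertex with a neighbour in }R.
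\end{equation}
In case~(3) this follows from tameness.
In case~(2), by (R2), all edges of $P$ are pinned to the same tree~$T$, and no other special tree has a neighbour in~$R$.
The edge of $L$ that defines $X$ is not in $\varphi(T)$, and it separates $\varphi(b_e)$ from $\varphi(a_e)\in\varphi(T)$.
So all of $\varphi(T)$ lies on the side of $\varphi(a_e)$, and \eqref{eq:star} follows from Observation~\ref{obs:pinned}.

\smallskip
\emph{Splitting $X$.}
Since $e$ is the only negative edge in $\delta(X)$, each $f\in O$ has either both ends in $X$ or neither.
Let $O_X$ be the set of those with both ends in~$X$, and put $X_0=X\cap R$.
By \eqref{eq:star} and (R1), we have $\delta(X_0)\subseteq\delta(X)\cup O_X$.
For each $f\in O_X$ we define a set $X_f\subseteq X\setminus R$ as follows.
\begin{itemize}
\item In case (2), $f$ is the only edge of~$O$, and we put $X_f=X\setminus R$.
\item In case (3), delete $f$ from the forest of regions, and take the component that contains an end of $f$ but not~$R$. Let $X_f$ be the part of $X$ in the regions of this component.
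\end{itemize}
In both cases $f\in\delta(X_f)\subseteq\delta(X)\cup\{f\}$.
In case~(2) this follows from~\eqref{eq:star}, and in case~(3) it holds because $X$ contains no special vertex.
The sets $X_0$ and $X_f$ are pairwise disjoint subsets of~$X$.
Hence each edge of $\delta(X)$ lies in at most one of their cuts, and $e$ lies in~$\delta(X_0)$.

\smallskip
\emph{Following the procedure.}
To get a packing after~(F1), do the following for each $f\in O$.
Add $f^+$ to the members that contain the old end $r$ of $f$ in~$R$, and add $M$ copies of $\{f^+\}$ as new members.

Exactly $M$ members belong to edges of~$P$.
For each such member $X$, remove $X$ and one copy of $\{f^+\}$ for each $f\in O_X$.
Insert instead the sets $X_0$ and $X_f$ for $f\in O_X$, as defined above; they contain none of the new vertices.
The two edges of $\delta(\{f^+\})$ are each used once again: the positive edge $rf^+$ by~$X_0$, and the negative edge $f$ by~$X_f$.
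So $X_0$ belongs to~$e$, the set $X_f$ belongs to~$f$, no load increases, and the loads of negative edges are unchanged.
We again have a packing.

By \eqref{eq:star}, $X_0$ contains no $b_{e'}$ with $e'\in P\setminus\{e\}$, as otherwise $e'\in\delta(X)$.
Thus $b_e$ is the only vertex of $X_0$ that is not free.
By Lemma~\ref{lem:elim}, after (F2) we have a packing in which all $\ell(e)$ members belonging to $e\in P$ are equal to~$\{b_e\}$.
Removing these members shows that (F3) does not fail and leaves a feasible instance, and (F4) preserves this.

Finally, in case (3) the edges of $O$ are heavy.
The members belonging to the remaining light edges have only gained vertices $f^+$ and lost eliminated vertices.
So the packing stays tame.
\end{proof}

A feasible instance need not have a tame packing, because the cuts of a light edge may have to separate two special trees.
The next lemma shows that this happens for only a few edges.

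\begin{lemma}\label{lem:exceptional}
Suppose that an instance with at most $K$ special trees is feasible and that all its light edges are pinned.
Then there is a set $Q$ of at most $2K$ light edges such that the instance has a tame packing after each edge of $Q$ is declared to be a special tree.
\end{lemma}

\begin{proof}
Take a layout.
For a light edge~$e$, let $g_e$ be the edge of its path incident to $\varphi(a_e)$, and let $L_e$ be the component of $L-g_e$ that contains $\varphi(b_e)$.
For each special tree~$T$, the subtree $\varphi(T)$ is either contained in $L_e$ or disjoint from it.
Let $Q$ be the set of light edges $e$ for which $L_e$ contains some $\varphi(T)$ with $T$ special.

Contract the subtrees $\varphi(T)$ of all special trees, and mark the at most $K$ resulting nodes.
Let $L'$ be the smallest subtree containing the marked nodes.
By Observation~\ref{obs:pinned}, the edges $g_e$ with $e\in Q$ are distinct edges of $L'$, each incident to a marked node.
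All leaves of $L'$ are marked, so the degrees of the marked nodes in $L'$ add up to at most $2K-2$.
Thus $|Q|\le2K$.

Now let $e\notin Q$ be light.
Then $L_e$ is disjoint from $\varphi(T)$ for all special~$T$, so it contains no $\varphi(a_{e'})$ with $e'$ light.
For $e'\ne e$, the path of $e'$ starts outside $L_e$ and does not use~$g_e$, so $\varphi(b_{e'})$ is not in $L_e$ either.
Each member that belongs to $e$ and contains $b_e$ is a subset of $\varphi^{-1}(V(L_e))$.
Hence the packing given by the layout is tame after the edges of $Q$ become special.
\end{proof}

\subsection{Assembling the Parts}

The algorithm consists of the following steps.
\begin{description}
\item[Step 1.] Compute the instance of Lemma~\ref{lem:regions}.
\item[Step 2.] Process the light edges $f$ from the bottom of the forest upwards.
Apply \Flat{} to the child region of~$f$, and answer ``infeasible'' if it fails.
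Then shrink at $a_f$ as many times as Lemma~\ref{lem:shrink} allows.
If $\ell(f)$ becomes~$0$, declare $f$ positive and move $a_f$ into the parent region.
\item[Step 3.] For each set $Q$ of at most $2K$ remaining light edges, do the following on a copy of the instance.
Declare the edges of $Q$ to be special trees, removing their ends from the regions.
Apply \Flat{} to each region that is not the child region of a light edge.
If no call fails, test the resulting instance using Theorem~\ref{thm:dp}.
\item[Step 4.] Answer ``feasible'' if and only if one of these tests succeeds.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
We show by induction that each light edge $f$ is pinned or no longer negative once Step~2 has processed it.
When $f$ is reached, the remaining child edges of its child region are light and already pinned, so \Flat{} applies.
Afterwards this region is $\{a_f\}$, and by (R2) all positive edges at $a_f$ end in one special tree~$T$.
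The number of times we can shrink is the minimum of $\ell(f)$ and of the values
\[
\big\lfloor\big(\ell(a_fu)+\ell(a_fu')-d_T(u,u')\big)/2\big\rfloor
\]
over all pairs of positive edges at~$a_f$, or zero if this minimum is negative.
All these shrinkings can be performed at once.
After them, either $\ell(f)=0$ or $f$ is pinned.
By Lemma~\ref{lem:shrink} and statements (1) and~(2) of Lemma~\ref{lem:flatten}, Step~2 either correctly reports infeasibility or yields an equivalent instance.

If a test in Step~3 succeeds, then the input is feasible by statement~(1) of Lemma~\ref{lem:flatten}.
Conversely, suppose that the input is feasible, and consider the set $Q$ given by Lemma~\ref{lem:exceptional}.
By statement~(3) of Lemma~\ref{lem:flatten}, no call fails and the resulting instance is feasible, so its test succeeds.

It remains to bound the running time.
An instance tested in Step~3 has at most $3K$ special trees and no light edges, and every vertex of a region is an end of a heavy edge.
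For each region, form a bag consisting of all special trees and the at most $2K+1$ ordinary edges incident to the region.
Arrange these bags along the forest of regions, and join the roots to one further bag consisting of the special trees.
By (R1), this is a tree decomposition of the graph obtained by contracting the trees, and its width is at most $5K$.

Each tested instance is obtained by polynomially many operations, and each operation multiplies the largest length by at most a polynomial factor.
So the instance has size polynomial in~$N$.
There are $N^{O(k)}$ choices for~$Q$, and each test takes time $N^{2^{O(k)}}$ by Theorem~\ref{thm:dp}.
As explained in Section~\ref{sec:prelim}, the decision algorithm also yields a multiflow when one exists.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that \IPM{} is solvable in polynomial time if a constant number of faces of the supply graph cover the terminals, and also if the supply graph has constant treewidth.
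In both cases the degree of the polynomial grows exponentially with the parameter.
Is the problem fixed-parameter tractable with respect to either parameter?

Our proof of Lemma~\ref{lem:regions} needs both ends of each demand edge to lie on the $k$ faces.
Does the problem remain polynomial if only one end of each demand edge is required to lie on them?

\end{document}
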